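# A short proof of the Li–Miao–Wang rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miao and Wang proved that, in a class of warped products containing the Schwarzschild and AdS-Schwarzschild manifolds, a star-shaped hypersurface is determined by its metric and its mean curvature. We give a one-page proof of their theorem in full generality. The Gauss and Codazzi equations give a pair of pointwise divergence identities, and an integrating factor for this pair gives the result. The same identities yield a Lipschitz stability estimate that needs no curvature bound on the hypersurfaces.

## 1. Introduction

Let $n\ge2$, let $\sigma$ be the unit round metric on $\mathbb S^n$, and let $f$ be a smooth positive function on an interval $I\subset(0,\infty)$. Consider
$$
(N,\bar g)=\big(I\times\mathbb S^n,\ f(r)^{-2}dr^2+r^2\sigma\big),\qquad X=rf\,\partial_r .
$$
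Define a radial coordinate $u$ by $du=r\,dr/f$. We regard all radial functions as functions of $u$, and **a prime always means $d/du$**. Put
$$
K=\frac{1-f^2}{r^2},\qquad \Phi=\frac{f'+K}{r^2}.
$$
The functions $u$ and $\Phi$ are those of [LMW]. For a smooth immersed hypersurface with unit normal $\nu$, let $A=D\nu$ be the shape operator, $H=\operatorname{tr}A$ the mean curvature, and $\varphi=\langle X,\nu\rangle$ the support function.

**Theorem 1** (Li–Miao–Wang [LMW, Theorem 1.1]). *Suppose that*
$$
f''+(n-1)\Phi f\le0, \tag{$*$}
$$
*and that either $\Phi\ge0$ or $\Phi\le0$. Let $\iota,\tilde\iota:(\mathbb S^n,g)\to N$ be isometric immersions with positive support functions and with $H=\tilde H$. Then they have the same second fundamental form.*

*If moreover $\Phi>0$ or $\Phi<0$, then $\tilde\iota=Q\circ\iota$ for some $Q\in O(n+1)$ acting on the factor $\mathbb S^n$.*

In [LMW] the map $Q$ is called a rotation. It must be allowed to reverse orientation, since composing $\tilde\iota$ with a reflection preserves the hypotheses. The theorem covers the Schwarzschild and AdS-Schwarzschild manifolds: for $f^2=1-2mr^{1-n}+\kappa r^2$, equality holds in $(*)$ and $\Phi=(n+1)mr^{-n-3}$.

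### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It uses an integral formula, in the tradition of Herglotz's proof [H] of the Cohn-Vossen theorem and its extension to space forms by Guan and Shen [GS].

Two other approaches treat the Schwarzschild manifold of positive mass.

- Chen and Zhang [CZ] prove rigidity when $n=2$, both surfaces enclose the horizon, and one is strictly convex with $\operatorname{Ric}(\nu,\nu)\le0$. They combine a variation formula for quasi-local mass (see also [LM1]), an openness theorem for isometric embeddings, and a localized Penrose inequality.
- Lu and Miao [LM2] obtain a rigidity theorem for hypersurfaces enclosing the horizon from the equality case of the Riemannian Penrose inequality with corners.

Both approaches rest on the Penrose inequality, and neither covers Theorem 1.

### What is new

The proof in [LMW, §4] starts from a weighted expression that is symmetric in the two immersions. Integrating it by parts leaves gradient terms of no definite sign. To remove them, the authors add and subtract further terms, introduce an auxiliary primitive, integrate by parts again, and use a relation between $f''$ and $\Phi'$. This calculation, displays (4.1)–(4.13) of the arXiv version, is the bulk of their proof. They then study the weight by a maximum principle and a separate Wronskian argument.

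The proof below is simpler in three ways.

1. **A pointwise cancellation.** We treat the two immersions asymmetrically, and we write the Gauss equation in terms of $|\nabla u|^2$ instead of $\varphi^2$. For the first immersion, the gradient terms in the Gauss and Codazzi equations then cancel at once. What remains is the pair of identities (5) and (6), which contain no weight.
2. **An integrating factor.** That pair is a linear first-order system. Its integrating factor turns all the remaining gradient terms into one divergence, by the product rule. This replaces the long calculation and explains where the weight comes from.
3. **One monotone quantity.** A single inequality gives both the positivity and the monotonicity required of the weight.

The weight equation $w''+(n-1)\Phi w=0$ and the use of the monotonicity of $w/f$ are due to Li, Miao and Wang. Our two vector fields occur inside their integrations by parts, and (8) is equivalent to their final formula for this weight. The contribution here is the system (5)–(6) and the short proof it gives. No result of [LMW] is used.

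Keeping the terms in $\tilde H-H$ gives the following estimate, which appears to be new. It is not needed for Theorem 1.

**Theorem 2.** *Suppose that $(*)$ holds and that $\Phi$ is nowhere zero. Let $I_0\subset I$ be a compact interval and let $\varepsilon>0$. There is a constant $c=c(n,f,I_0,\varepsilon)$ such that, for every metric $g$, any two isometric immersions $(\mathbb S^n,g)\to I_0\times\mathbb S^n$ with $\varphi,\tilde\varphi\ge\varepsilon$ satisfy*
$$
\int\big(|\tilde A-A|^2+(\tilde r-r)^2\big)\le c\int(\tilde H-H)^2 .
$$

Throughout, integrals are over $(\mathbb S^n,g)$, the operators $\nabla$, $\operatorname{div}$, $\Delta$ are those of $g$, and $D$ is the connection of $\bar g$.

## 2. Standard formulas

Set
$$
\lambda=(n-1)\Phi,\qquad k=\tfrac12n(n-1)K .
$$
Since $r'=f/r$, we have $K'=-2f(f'+K)/r^2=-2f\Phi$. Thus
$$
k'=-n\lambda f. \tag{1}
$$

With $dt=dr/f$, the metric is $\bar g=dt^2+r^2\sigma$, where $r_t=f$ and $u_t=r$. In particular $X=r\partial_t=Du$. We use the textbook formulas for a warped product [O, Chapter 7]:

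- $D_YX=r_tY=fY$ for every vector $Y$.
- The Ricci tensor has eigenvalue $-nr_{tt}/r$ on $\partial_t$, and eigenvalue $(n-1)K-r_{tt}/r$ on $\partial_t^\perp$.

Since $-r_{tt}/r=-f'=K-r^2\Phi$, the Ricci and scalar curvatures of $N$ are
$$
\operatorname{Ric}=(nK-r^2\Phi)\,\bar g-\lambda\,du\otimes du,\qquad \bar R=n(n+1)K-2nr^2\Phi .
$$

Along a hypersurface we have $X=\nabla u+\varphi\nu$, so $r^2=|\nabla u|^2+\varphi^2$. The tangential and normal parts of $D_YX=fY$ give
$$
\nabla^2u=f\,\mathrm{Id}-\varphi A,\qquad \nabla\varphi=A\nabla u. \tag{2}
$$
Let $R_g$ be the scalar curvature of $g$. The contracted Codazzi and Gauss equations are
$$
\operatorname{div}A-\nabla H=\operatorname{Ric}(\nu)^{\top}=-\lambda\varphi\nabla u, \tag{3}
$$
$$
\tfrac12\big(|A|^2-H^2+R_g\big)=\tfrac12\bar R-\operatorname{Ric}(\nu,\nu)=k-\lambda|\nabla u|^2. \tag{4}
$$

## 3. Proof of Theorem 1

On $\mathbb S^n$, quantities without a tilde belong to $\iota$ and quantities with a tilde belong to $\tilde\iota$. For example, $f=f(u)$, $\tilde f=f(\tilde u)$ and $\tilde w'=w'(\tilde u)$. Put
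$$
V=\tilde A-A,\qquad B=\varphi\nabla\tilde u-\tilde\varphi\nabla u .
$$
The tensor $V$ is symmetric, and it is trace-free because $H=\tilde H$.

**Step 1. Two divergences.** The immersions have the same $H$ and $R_g$, so (3) and (4) give
$$
\operatorname{div}V=\lambda\varphi\nabla u-\tilde\lambda\tilde\varphi\nabla\tilde u,
$$
$$
-\langle V,A\rangle=\tfrac12\big(|V|^2+|A|^2-|\tilde A|^2\big)
=\tfrac12|V|^2+k-\tilde k-\lambda|\nabla u|^2+\tilde\lambda|\nabla\tilde u|^2 .
$$
By (2) and $\operatorname{tr}V=0$, we have $\operatorname{div}(V\nabla u)=\langle\operatorname{div}V,\nabla u\rangle-\varphi\langle V,A\rangle$. On substituting, the terms $\pm\lambda\varphi|\nabla u|^2$ cancel, leaving
$$
\operatorname{div}(V\nabla u)-\tilde\lambda\langle B,\nabla\tilde u\rangle=\varphi\big(\tfrac12|V|^2+k-\tilde k\big). \tag{5}
$$
Again by (2),
$$
\operatorname{div}B=\langle A\nabla u,\nabla\tilde u\rangle+\varphi(n\tilde f-H\tilde\varphi)-\langle\tilde A\nabla\tilde u,\nabla u\rangle-\tilde\varphi(nf-H\varphi),
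$$
that is,
$$
\operatorname{div}B+\langle V\nabla u,\nabla\tilde u\rangle=n(\varphi\tilde f-\tilde\varphi f). \tag{6}
$$

**Step 2. An integrating factor.** Let $J=[\alpha,\beta]\subset u(I)$ contain all values of $u$ and $\tilde u$ on $\mathbb S^n$. Let $w$ solve the linear equation $w''=-\lambda w$ on $J$.

Multiply (5) by $\tilde w$ and (6) by $\tilde w'$, and add. By the product rule, the left side is $\operatorname{div}(\tilde w\,V\nabla u+\tilde w'B)$. Hence
$$
\int\Big[\tilde w\varphi\big(\tfrac12|V|^2+k-\tilde k\big)+n\tilde w'(\varphi\tilde f-\tilde\varphi f)\Big]=0. \tag{7}
$$
Add to (7) the same formula with $\iota$ and $\tilde\iota$ interchanged. This gives
$$
\int\Big[\tfrac12(\tilde w\varphi+w\tilde\varphi)|V|^2+\varphi\,C(u,\tilde u)+\tilde\varphi\,C(\tilde u,u)\Big]=0, \tag{8}
$$
where, for $a,b\in J$,
$$
C(a,b)=w(b)\big(k(a)-k(b)\big)+nf(b)\big(w'(b)-w'(a)\big).
$$

**Step 3. Signs.** Put $y=w/f$. Then $(f^2y')'=fw''-wf''=-f(f''+\lambda f)\,y$. So by $(*)$,
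$$
(f^2yy')'=f^2(y')^2-f(f''+\lambda f)\,y^2\ge0 .
$$
We now choose the initial values of $w$.

- If $\Phi\ge0$, take $y(\alpha)=y'(\alpha)=1$. Then $yy'>0$ on $J$, so $y>0$ and $y'>0$.
- Otherwise $\Phi\le0$, and we take $y(\beta)=1$, $y'(\beta)=-1$. Then $yy'<0$ on $J$, so $y>0$ and $y'<0$.

In both cases $w>0$. By (1) and $w''=-\lambda w$,
$$
\partial_aC(a,b)=nf(a)f(b)\,\lambda(a)\big(y(a)-y(b)\big). \tag{9}
$$
In both cases this is $\ge0$ for $a>b$ and $\le0$ for $a<b$. Since $C(b,b)=0$, we get $C\ge0$.

All three terms in (8) are therefore nonnegative, so they all vanish. In particular $V=0$, which is the first assertion.

**Step 4. Congruence.** Suppose $\Phi$ is nowhere zero. Then (9) gives $C(a,b)>0$ for $a\ne b$. Hence $u=\tilde u$, and we can write $\iota=(r,\theta)$ and $\tilde\iota=(r,\tilde\theta)$ with the same function $r$.

Since $\varphi,\tilde\varphi>0$, both immersions are transverse to $\partial_r$. So $\theta,\tilde\theta:\mathbb S^n\to\mathbb S^n$ are local diffeomorphisms. They are thus coverings, and they are diffeomorphisms because $n\ge2$. Finally,
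$$
\theta^*\sigma=r^{-2}\big(g-f^{-2}dr^2\big)=\tilde\theta^*\sigma .
$$
So $Q=\tilde\theta\circ\theta^{-1}$ is an isometry of the round sphere. That is, $Q\in O(n+1)$, and $\tilde\iota=Q\circ\iota$. ∎

## 4. Proof of Theorem 2

Take $J=u(I_0)$ and choose $w$ as in Step 3. It depends only on $n$, $f$ and $I_0$. Keep $V$, $B$ and $C$ as above, and put
$$
\delta=\tilde H-H,\qquad P=V-\delta\,\mathrm{Id},\qquad \chi=\langle\nabla u,\nabla\tilde u\rangle+\varphi\tilde\varphi .
$$
Then $\operatorname{tr}P=-(n-1)\delta$, and $|\chi|\le r\tilde r$ by Cauchy–Schwarz. By (3), $\operatorname{div}P=\lambda\varphi\nabla u-\tilde\lambda\tilde\varphi\nabla\tilde u$. Also
$$
-2\langle P,A\rangle=(|V|^2-\delta^2)+(|A|^2-H^2)-(|\tilde A|^2-\tilde H^2).
$$
Using (2) and (4) as in Step 1, we obtain
$$
\operatorname{div}(P\nabla u)-\tilde\lambda\langle B,\nabla\tilde u\rangle=\varphi\big(\tfrac12(|V|^2-\delta^2)+k-\tilde k\big)-(n-1)f\delta,
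$$
$$
\operatorname{div}B+\langle P\nabla u,\nabla\tilde u\rangle=n(\varphi\tilde f-\tilde\varphi f)-\chi\delta .
$$
Interchanging the immersions changes the sign of $\delta$ and preserves $\chi$. So Step 2 gives
$$
\begin{aligned}
&\int\Big[\tfrac12(\tilde w\varphi+w\tilde\varphi)(|V|^2-\delta^2)+\varphi\,C(u,\tilde u)+\tilde\varphi\,C(\tilde u,u)\Big]\\
&\qquad=\int\delta\,\Big[(n-1)(\tilde wf-w\tilde f)+(\tilde w'-w')\chi\Big].
\end{aligned}
$$

Below, the $c_i$ are positive constants depending only on $n,f,I_0,\varepsilon$. By the mean value theorem, the bracket on the right is at most $c_1|\tilde u-u|$ in absolute value. The functions $f$, $w$, $|\lambda|$ and $|y'|$ have positive minima on $J$, so integrating (9) gives $C(a,b)\ge c_2(a-b)^2$. Since $\varepsilon\le\varphi,\tilde\varphi\le\max I_0$, it follows that
$$
\int\big(|V|^2+(\tilde u-u)^2\big)\le c_3\int\big(\delta^2+|\delta|\,|\tilde u-u|\big)\le c_4\int\delta^2+\tfrac12\int(\tilde u-u)^2 .
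$$
Absorb the last term into the left side. Since $r$ is a Lipschitz function of $u$ on $J$, the theorem follows. ∎
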